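\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\bH{\mathbb{H}}
\def\Y{\mathbb{Y}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}
\def\e{\varepsilon}
\def\pa{\partial}
\def\bx{{\bf x}}
\def\la{\langle}
\def\ra{\rangle}
\def\ol{\overline}
\def\ul{\underline}
\def\Leb{{\rm Leb}}
\def\cvx{{\rm cvx}}
\def\sfb{\mathsf{b}}
\def\sfc{\mathsf{c}}
\def\no{\noindent}

\title{\bf On the complexity of partial differential equations on Wasserstein space}
\author{Claude}
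\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when semilinear Hamilton-Jacobi equations on the space of probability measures, with smooth data and no monotonicity assumption, can be solved at polynomial cost. Suppose that the Hamiltonian is convex in the gradient, that the idiosyncratic noise is nondegenerate, and that there is no common noise. Then the solution is exactly a minimum over a finite-dimensional family of feedback controls, and it can be computed with accuracy $\e$ in a number of operations polynomial in $1/\e$. The same method approximates all the equilibria of a non-monotone mean field game. None of the three hypotheses can be dropped. With a one-dimensional common noise, with a non-convex Hamiltonian, or without idiosyncratic noise, every algorithm, deterministic or randomized, needs $\exp(\e^{-c/k^2})$ evaluations of $C^k$ data in the worst case. This bound is sharp up to the value of $c$.
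\end{abstract}

\no{\bf MSC2020.} 35R15, 49N80, 49L25, 65Y20, 68Q17.

\vspace{3mm}
\no{\bf Keywords.} Wasserstein space, mean field control, mean field games, zero-sum games, common noise, information-based complexity.

\section{Introduction}

Partial differential equations on the space of probability measures describe the value of control problems and games with many agents, see Lasry \& Lions \cite{LL} and Cardaliaguet, Delarue, Lasry \& Lions \cite{CDLL}. To compute a solution, one has to replace such an equation by a finite-dimensional object, usually the equation of the $N$-particle system. For control problems, its convergence was established by Lacker \cite{Lacker} and Djete, Possama\"i \& Tan \cite{DPT}, and rates were obtained by Cardaliaguet, Daudin, Jackson \& Souganidis \cite{CDJS}, Daudin, Delarue \& Jackson \cite{DDJ} and Munoz \cite{Munoz}. Talbi \cite{Talbi} derives convergence from a comparison principle for a general class of equations, including the Bellman-Isaacs equations of Cosso \& Pham \cite{CP}. Comparison is now known in many settings, see e.g.\ Daudin, Jackson \& Seeger \cite{DJS}, Bayraktar, Ekren, He \& Zhang \cite{BEHZ} and Zhou, Touzi \& Zhang \cite{ZTZ}.

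Convergence does not provide a tractable method. The particle equation is set in dimension $dN$, and $N$ must be a power of $1/\e$ to reach the accuracy $\e$. Accordingly, the last remark of \cite[Section 3]{Talbi} asks for an efficient scheme. Many algorithms have been analysed, see e.g.\ Achdou \& Capuzzo-Dolcetta \cite{AC}, Chassagneux, Crisan \& Delarue \cite{CCD} and Carmona \& Lauri\`ere \cite{CL}. The works closest to our upper bounds are those of Lavigne \& Pfeiffer \cite{LP}, Delarue \& Martini \cite{DM} and Bayraktar, Ekren, Vy \& Zhang \cite{BEVZ}, whose global guarantees rest on convexity or monotonicity in the measure. As for lower bounds, Chow \& Tsitsiklis \cite{CT} treat finite-dimensional dynamic programming, and Yardim, Goldman \& He \cite{YGH} prove PPAD-hardness for finite-state mean field games of growing size. We know of no earlier polynomial bound for general non-convex mean field control, nor of an exponential lower bound for equations on Wasserstein space with smooth data.

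Our objective is to decide whether an efficient scheme exists. For the classes of smooth semilinear equations considered here, the answer is a dichotomy. A polynomial scheme exists if
\begin{center}
\emph{the Hamiltonian is convex in the gradient, the idiosyncratic noise is nondegenerate,\\ and there is no common noise,}
\end{center}
for arbitrary non-convex costs of the measure and without any smallness condition. If one of these three properties is dropped, the cost is exponential in a power of $1/\e$. The lower bounds are unconditional. They apply to every method that learns the data through evaluations, including particle, Galerkin, Monte Carlo and deep learning methods, and they hold for data of arbitrarily high finite smoothness. In particular, one additive Brownian common noise is enough to turn a polynomial problem into an exponential one.

The upper bound comes from a reduction of Lyapunov-Schmidt type, in the spirit of Amann \& Zehnder \cite{AZ}. For the lower bounds, we use the classical device of hiding a bump in the data, see Nemirovsky \& Yudin \cite{NY} and Novak \cite{Novak}. The difficulty is that a smooth bump is very low. It is only felt if exponentially many distinct states can be reached at almost no extra cost, and the reduction shows that this cannot happen in the tractable case. We create such states out of a single broken symmetry. With common noise, the symmetry is used independently in $K$ different scenarios, which produces $2^K$ nearly optimal strategies. In a zero-sum game, the minimizer can split the gradient of the solution along the corresponding kink. This last idea comes from the splitting technique of games with incomplete information, see Aumann \& Maschler \cite{AM} and Cardaliaguet \& Rainer \cite{CR}.

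Section \ref{sec-eq} introduces the equations. Section \ref{sec-main} specifies the model of computation and states the main results, which are extended to mean field games in Section \ref{sec-mfg}. The proofs are in Section \ref{sec-proof}, apart from the symmetry breaking result of Section \ref{sec-sym} and a numerical lemma given in the appendix.

\medskip
\no{\bf Notations.} We set $\T:=\R/2\pi\mathbb Z$, $\cP:=\cP(\T^d)$ and $\la\mu,\phi\ra:=\int\phi\,d\mu$. The uniform probability measure on a torus is $\Leb$. We write $x=(x^1,\dots,x^d)$, and $\mu^N(\bx):=\frac1N\sum_{i}\delta_{x_i}$ for $\bx=(x_1,\dots,x_N)\in(\T^d)^N$. Time runs over $[-1,1]$, which simplifies the examples. The constants $c,C>0$ may change from line to line and depend only on the parameters $(d,k,M,\nu,\beta)$ introduced below.

\section{Partial differential equations on Wasserstein space}\label{sec-eq}

\subsection{Smooth data}

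Fix an integer $k\ge d+4$, and let $\bH:=H^{-k}(\T^d)$, with the norm
$$\|\mu\|_\bH^2:=\sum_{\ell\in\mathbb Z^d}(1+|\ell|^2)^{-k}|\la\mu,e^{-i\ell\cdot x}\ra|^2 .$$
Its dual is $H^k(\T^d)\subset C^3(\T^d)$, and $\cP$ is a compact subset of $\bH$. The Fr\'echet derivative of $G:\bH\to\R$ is denoted by $\delta_mG(\mu,\cdot)\in H^k$. On $\cP$, it is a functional linear derivative in the usual sense.

\begin{defn}\label{def-data}
For $M\ge1$, $\cD_{k,M}$ is the set of triples $(H,F,G)$ such that:\\
$\bullet$ $F:[-1,1]\times\bH\to\R$ and $G:\bH\to\R$ are $C^k$, and their derivatives of order $0,\dots,k$ are bounded by $M$;\\
$\bullet$ $H:[-1,1]\times\T^d\times\R^d\to\R$ is $C^k$, and $|\pa_{(t,x)}^i\pa_p^jH|\le M(1+|p|)^{(2-j)^+}$ for $i+j\le k$.\\
We denote by $\cD^\cvx_{k,M}$ the subset where $H$ is convex in $p$.
\end{defn}

No convexity in $\mu$ is assumed. Smooth functions of finitely many smooth moments, and pair interactions with smooth kernels, are covered after multiplication by a cutoff equal to $1$ on $\cP$.

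\subsection{The equation and its solution}

Let $\nu\ge0$ and $\beta\ge0$ be the intensities of the idiosyncratic and common noises. We consider
\begin{equation}\label{pde}
-\pa_tU-\nu\la\mu,\Delta_x\delta_mU\ra-\beta\,\mathcal CU+\la\mu,H(t,\cdot,\pa_x\delta_mU)\ra=F(t,\mu),\qquad U(1,\cdot)=G,
\end{equation}
where $\mathcal CU(t,\mu):=\frac{d^2}{dr^2}U\big(t,(x\mapsto x+re_d)_\#\mu\big)|_{r=0}$. The common noise is thus one-dimensional and translates the last coordinate.

\paragraph{Convex Hamiltonians.} Set $L(t,x,v):=\sup_p\{-v\cdot p-H(t,x,p)\}\in(-\infty,+\infty]$. The solution of \eqref{pde} is the value of the mean field control problem
\begin{gather}
U(t_0,\mu_0):=\inf_vJ(v),\qquad J(v):=\E\Big[\int_{t_0}^1\big(L(t,X_t,v_t)+F(t,m_t)\big)dt+G(m_1)\Big],\label{mfc}\\
dX_t=v_t\,dt+\sqrt{2\nu}\,dW_t+\sqrt{2\beta}\,e_d\,dB_t,\qquad m_t:={\rm Law}(X_t\,|\,B).\nonumber
\end{gather}
Here $X_{t_0}$ has law $\mu_0$ and is measurable with respect to an arbitrary initial $\sigma$-field. The Brownian motions $W$ and $B$, of dimensions $d$ and $1$, are independent of each other and of this $\sigma$-field. The control $v$ is square integrable and progressively measurable in the filtration that these three generate. In this case we set $\ul U:=\ol U:=U$.

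\paragraph{Non-convex Hamiltonians.} Here we assume $\nu>0$. Let $V^N$ be the classical solution of
\begin{equation}\label{Npde}
-\pa_tV^N-\nu\sum_{i=1}^N\Delta_{x_i}V^N-\beta\Big(\sum_{i=1}^N\pa_{x_i^d}\Big)^2V^N+\frac1N\sum_{i=1}^NH(t,x_i,N\pa_{x_i}V^N)=F(t,\mu^N(\bx)),
\end{equation}
with $V^N(1,\bx)=G(\mu^N(\bx))$, see \cite[Chapter V]{LSU}. We define $\ul U(t_0,\mu_0)$ and $\ol U(t_0,\mu_0)$ as the lower and upper limits of $V^N(t_0,\bx^N)$ when $N\to\infty$ and $\mu^N(\bx^N)\to\mu_0$. When a comparison principle holds, both are equal to the viscosity solution, see \cite{Talbi,DJS}. We shall not need this fact.

\begin{defn}
A number $A$ is an \emph{$\e$-approximation} of the solution at $(t_0,\mu_0)$ if
$$\ul U(t_0,\mu_0)-\e\le A\le\ol U(t_0,\mu_0)+\e.$$
\end{defn}

\section{Finite-dimensional reduction and complexity}\label{sec-main}

\subsection{Algorithms}

The task is to find an $\e$-approximation at a given point $(t_0,\mu_0)\in[-1,0]\times\cP$. The parameters $(d,k,M,\nu,\beta)$ are known in advance.

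For the upper bounds, an algorithm is deterministic. It performs arithmetic operations, comparisons and evaluations of elementary functions on real numbers. It may ask for the $\mu_0$-mass of a cube, and for a value of $H$, $\pa_pH$, $F$, $G$, $\delta_mF$ or $\delta_mG$, the argument $\mu$ being a trigonometric polynomial. Its \emph{cost} is the total number of operations and requests.

For the lower bounds, we allow much more. The algorithm knows $H$, $G$ and $\mu_0$, it may use random numbers, and all its computations are free. Only $F$ is unknown. A \emph{query} at a point $(t,\mu)\in[-1,1]\times\bH$, chosen adaptively, returns the value of $F$ and all its derivatives of order at most $k$ at this point. On each instance, the output must be an $\e$-approximation with probability at least $2/3$.

\subsection{Main results}

Our first result is an exact finite-dimensional representation of the solution.

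\begin{thm}\label{thm-red}
Let $\nu>0$ and $\beta=0$. There is an integer $n=n(d,k,M,\nu)$ with the following property. For all $(H,F,G)\in\cD^\cvx_{k,M}$ and $(t_0,\mu_0)\in[-1,0]\times\cP$, there is a family $(v^z)_{z\in[-1,1]^n}$ of bounded feedback controls such that $z\mapsto J(v^z)$ is $C$-Lipschitz and
$$U(t_0,\mu_0)=\min_{z\in[-1,1]^n}J(v^z).$$
\end{thm}

The family is constructed by a contraction, and this gives an efficient scheme.

\begin{thm}\label{thm-poly}
Let $\nu>0$ and $\beta=0$. There is an algorithm which, for all $(H,F,G)\in\cD^\cvx_{k,M}$, $(t_0,\mu_0)\in[-1,0]\times\cP$ and $\e\in(0,1)$, returns an $\e$-approximation at a cost of at most $C\e^{-C}$.
\end{thm}

Each of the three hypotheses of this theorem is necessary.

\begin{thm}\label{thm-exp}
Let $d\ge4$ and $k\ge d+4$. Consider one of the following situations:\\
{\rm (i)} \emph{common noise:} $\nu>0$, $\beta>0$, and the data range over $\cD_{k,M}^\cvx$;\\
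{\rm (ii)} \emph{zero-sum games:} $\nu>0$, $\beta=0$, and the data range over $\cD_{k,M}$;\\
{\rm (iii)} \emph{no idiosyncratic noise:} $\nu=0$, $\beta\ge0$, and the data range over $\cD_{k,M}^\cvx$.\\
There are $M_0$ and $\e_0>0$, depending only on $(d,k,\nu,\beta)$, such that for $M\ge M_0$ and $\e\le\e_0$, every randomized algorithm computing $\e$-approximations needs, in the worst case, at least
$$\exp\big(\e^{-1/(300k^2)}\big)$$
queries. This remains true if $H$ is required to be a quadratic form in $p$.
\end{thm}

Since $\cD_{k,M}^\cvx\subset\cD_{k,M}$, these results cover every combination of the three hypotheses.

\begin{rem}[Sharpness]
In all cases, $\exp(\e^{-3d/k^2})$ queries are enough for small $\e$. Indeed, discarding the frequencies $|\ell|>\Lambda$ moves an element of $\cP$ by at most $C\Lambda^{-k/2}$ in $\bH$. Hence $[-1,1]\times\cP$ has an $r$-net whose cardinality has logarithm at most $Cr^{-2d/k}\log(1/r)$. Take $r=c\e^{1/k}$ and query $F$ on the net. By Taylor's formula, any admissible $\tilde F$ giving the same answers is within $\e/2$ of $F$ on $[-1,1]\times\cP$. The corresponding $\ul U$ and $\ol U$ then differ by at most $\e$. Thus, in the situations of Theorem \ref{thm-exp} and up to the constant in the exponent, nothing is better than learning $F$ on the whole space of measures.
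\end{rem}

\begin{rem}[Scope]
(i) The exponent in Theorem \ref{thm-poly} depends on $(d,k,M,\nu)$, and may be large. We do not treat controlled volatility in this theorem. The lower bounds, of course, apply to any larger class of equations.

\no(ii) The Hamiltonian used for Theorem \ref{thm-exp} (i) is convex but degenerate: one coordinate cannot be controlled before time $0$. We do not know the complexity of the smaller class with common noise and a uniformly convex Hamiltonian.
\end{rem}

\section{Extension to mean field games}\label{sec-mfg}

The reduction does not require a potential. Let $\nu>0$ and $\beta=0$, let $H$ be as in Definition \ref{def-data}, and let the couplings $f:[-1,1]\times\bH\to H^k$ and $g:\bH\to H^k$ be bounded by $M$ and $M$-Lipschitz. Fix $(t_0,\mu_0)\in[-1,0]\times\cP$, and equip $\Y:=C([t_0,1];\bH)$ with the uniform norm $\|\cdot\|$. For $w\in\Y$, define $u^w$, $b^w$ and $m=:\Psi(w)$ by
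\begin{equation}\label{Psi}
\begin{aligned}
&-\pa_tu^w-\nu\Delta u^w+H(t,x,\pa_xu^w)=f(t,w_t)(x),&&u^w(1,\cdot)=g(w_1),\\
&\pa_tm-\nu\Delta m+{\rm div}(b^wm)=0,\quad b^w:=-\pa_pH(t,x,\pa_xu^w),&&m_{t_0}=\mu_0.
\end{aligned}
\end{equation}
The equilibria of the mean field game are the fixed points of $\Psi$. In the next statement, the algorithm may ask for pointwise values of $f$ and $g$.

\begin{thm}\label{thm-mfg}
There is an algorithm which, at a cost of at most $C\e^{-C}$, returns a nonempty finite list of flows $w\in\Y$ such that:\\
$\bullet$ $\|w-\Psi(w)\|\le\e$ for every $w$ in the list;\\
$\bullet$ every equilibrium is within distance $\e$ of an element of the list.
\end{thm}

\section{Proof of the main results}\label{sec-proof}

\subsection{The tractable case}

We work in the setting of Section \ref{sec-mfg}. The maximum principle and the gradient estimates for equations with quadratic growth \cite[Chapter V]{LSU} show that $u^w$, $\pa_xu^w$ and $\pa^2_{xx}u^w$ are bounded by $C$, uniformly in $w$. So $b^w$ is bounded and Lipschitz in $x$. As $H^k\subset C^2$, the flow $\Psi(w)$ is $C$-Lipschitz in time with values in $\cP\subset\bH$. In particular, the range of $\Psi$ is relatively compact in $\Y$.

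We shall use two standard consequences of Duhamel's formula, of the bound $\|\pa_xe^{\nu t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$ and of the singular Gronwall lemma. Let $b,b'$ be drifts bounded by $C$. If $\pa_t\Phi+\nu\Delta\Phi+b\cdot\pa_x\Phi=h$ on $[t_0,t_1]$, and if $m,m'$ solve the Fokker-Planck equations with drifts $b,b'$ and the same initial law, then
\begin{equation}\label{duhamel}
\|\pa_x\Phi\|_\infty\le C\big(\|\pa_x\Phi(t_1)\|_\infty+\|h\|_\infty\big),\qquad\sup_t\|m_t-m'_t\|_{TV}\le C\|b-b'\|_\infty.
\end{equation}

For an integer $n_0$, let $\Pi$ be the following projection of $\Y$. At the $n_0+1$ equally spaced times of $[t_0,1]$, keep the Fourier modes $|\ell|\le n_0$, and then interpolate linearly in time. It has norm $1$, and its range $Z$ has a finite dimension $n$.

\begin{lem}\label{lem-red}
There is $n_0=n_0(d,k,M,\nu)$ such that, for each $z\in Z$, the map
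$$w\mapsto z+(I-\Pi)\Psi(w)$$
is a $\frac12$-contraction of $\Y$. Its fixed point $w(z)$ is $2$-Lipschitz in $z$. The map $\Psi$ has at least one fixed point, and every fixed point $w$ of $\Psi$ satisfies $w=w(\Pi w)$.
\end{lem}

\begin{proof}
The difference $u^w-u^{w'}$ solves a linear equation with bounded drift. By the maximum principle and \eqref{duhamel},
\begin{equation}\label{lip}
\|u^w-u^{w'}\|_\infty+\|b^w-b^{w'}\|_\infty\le C\|w-w'\|.
\end{equation}
Set $y:=\Psi(w)-\Psi(w')$. By \eqref{duhamel} and then by the Fokker-Planck equations,
$$\sup_t\|y_t\|_{TV}+\sup_t\|\pa_ty_t\|_\bH\le C\|w-w'\|.$$
The first bound controls each Fourier coefficient of $y_t$, and the second controls the interpolation error. Hence $\|(I-\Pi)y\|\le Cn_0^{-1}\|w-w'\|$. This gives the contraction for $n_0\ge2C$, and the Lipschitz bound on $w(\cdot)$ follows.

If $w=\Psi(w)$, then $w=\Pi w+(I-\Pi)\Psi(w)$, so $w=w(\Pi w)$. Conversely,
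$$w(z)-\Psi(w(z))=z-\Pi\Psi(w(z)).$$
The continuous map $z\mapsto\Pi\Psi(w(z))$ takes its values in the ball of $Z$ of radius $R_0:=\max_\cP\|\cdot\|_\bH$. It has a fixed point by Brouwer's theorem.
\end{proof}

From now on, we identify $Z$ linearly with $\R^n$, in such a way that $[-1,1]^n$ contains this ball.

\begin{proof}[\bf Proof of Theorem \ref{thm-red}]
Take $f:=\delta_mF$ and $g:=\delta_mG$. For a control $v$ and flows $w,y\in\Y$, set
\begin{gather*}
\cA(v):=\E\int_{t_0}^1L(t,X_t,v_t)\,dt,\qquad\cG(y):=\int_{t_0}^1F(t,y_t)\,dt+G(y_1),\\
\ell_w(y):=\int_{t_0}^1\la y_t,f(t,w_t)\ra dt+\la y_1,g(w_1)\ra .
\end{gather*}
Thus $\ell_w$ is the derivative of $\cG$ at $w$.

\smallskip
\no{\bf Step 1:} Since $\pa_{pp}^2H\le C$, choosing the best competitor in the definition of $L$ gives
$$L(t,x,v)+v\cdot p+H(t,x,p)\ge c\,|v+\pa_pH(t,x,p)|^2 .$$
By convexity of $H$, the left-hand side vanishes at $v=-\pa_pH(t,x,p)$. Let $v$ be a control with finite cost and flow of laws $y$. It\^o's formula for $u^w(t,X_t)$ yields
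\begin{equation}\label{gap}
\cA(v)+\ell_w(y)-\la\mu_0,u^w(t_0)\ra\ge c\,\E\int_{t_0}^1|v_t-b^w(t,X_t)|^2dt,
\end{equation}
and the left-hand side vanishes for the feedback $b^w$. The cost of this feedback is therefore
\begin{equation}\label{cJ}
\cJ(w):=J(b^w)=\la\mu_0,u^w(t_0)\ra-\ell_w(\Psi(w))+\cG(\Psi(w)).
\end{equation}
By \eqref{duhamel} and \eqref{lip}, $\cJ$ is $C$-Lipschitz on $\Y$.

\smallskip
\no{\bf Step 2:} We show that $U(t_0,\mu_0)=\cJ(w)$ for some fixed point $w$ of $\Psi$. Let $v$ and $y$ be as above, and denote by $D(v)\ge0$ the left-hand side of \eqref{gap} for $w=y$. Toss an independent coin at time $t_0$, and follow $b^y$ with probability $\alpha$ and $v$ with probability $1-\alpha$. The resulting flow is $(1-\alpha)y+\alpha\Psi(y)$. Expanding $\cG$ at $y$, we get
$$U(t_0,\mu_0)\le J(v)-\alpha D(v)+C\alpha^2\qquad\text{for all }\alpha\in[0,1].$$
So $D(v^j)\to0$ along any minimizing sequence $(v^j)$.

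For $\phi\in H^k$ and $t_1\in[t_0,1]$, apply It\^o's formula to the solution of $\pa_t\Phi+\nu\Delta\Phi+b^y\cdot\pa_x\Phi=0$ with $\Phi(t_1)=\phi$. Together with \eqref{duhamel} and \eqref{gap}, this gives $\|y-\Psi(y)\|\le C\sqrt{D(v)}$. As the range of $\Psi$ is relatively compact, a subsequence of the flows $y^j$ converges to a fixed point $w$ of $\Psi$. Along it,
$$J(v^j)=D(v^j)+\la\mu_0,u^{y^j}(t_0)\ra-\ell_{y^j}(y^j)+\cG(y^j)\longrightarrow\cJ(w).$$

\no{\bf Step 3:} Set $v^z:=b^{w(z)}$. Every $v^z$ is admissible, so $J(v^z)\ge U(t_0,\mu_0)$. By Step 2 and Lemma \ref{lem-red}, equality holds at $z=\Pi w\in[-1,1]^n$. Finally, $z\mapsto\cJ(w(z))$ is $C$-Lipschitz.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm-poly} and \ref{thm-mfg}]
Let $\eta:=c\e$, with $c$ small. Cover $[-1,1]^n$ by a grid of mesh $\eta$, which has at most $C\eta^{-n}$ points. For each grid point $z$, start from $w=z$ and iterate $w\mapsto z+(I-\Pi)\tilde\Psi(w)$, where $\tilde\Psi$ is the approximation of $\Psi$ with accuracy $\eta$ given by Lemma \ref{lem-num}.

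The flows $z$ and $\tilde\Psi(w)$ are $C$-Lipschitz in time, and $\Pi$ does not increase Lipschitz constants. So all the iterates are Lipschitz with one fixed constant, and Lemma \ref{lem-num} applies at each step with a uniform polynomial cost. After $C\log(1/\eta)$ steps we obtain $\tilde w(z)$ with $\|\tilde w(z)-w(z)\|\le C\eta$.

For Theorem \ref{thm-poly}, compute $\cJ(\tilde w(z))$ with accuracy $\eta$ and return the smallest value found. By Theorem \ref{thm-red}, the error is at most $C\eta$.

For Theorem \ref{thm-mfg}, return those $\tilde w(z)$ for which $\|\tilde w(z)-\tilde\Psi(\tilde w(z))\|\le\e/2$. Let $w$ be an equilibrium and let $z$ be a grid point closest to $\Pi w$. Then $\|\tilde w(z)-w\|\le C\eta$ by Lemma \ref{lem-red}. Since $\Psi$ is Lipschitz, $\tilde w(z)$ is in the list. The list is nonempty because an equilibrium exists.
\end{proof}

\subsection{Hidden bumps}\label{sec-bump}

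We turn to Theorem \ref{thm-exp}. Let $K$ be a large integer, and set
$$\tau:=K^{-2},\qquad\delta:=K^{-20k},\qquad\rho:=K^{-100k},\qquad\kappa:=K^{-200k^2}.$$
All the statements below hold for $K$ large enough, depending on $(d,k,\nu,\beta)$. A quantity is called \emph{negligible} if it is bounded by $Ce^{-cK^2}$. We fix the following smooth functions.\\
$\bullet$ $\chi:\R\to[0,1]$ is compactly supported in $(0,1)$ and has integral $\frac12$. For an interval $I$, we write $\chi_I(t):=\chi((t-\inf I)/|I|)$.\\
$\bullet$ $\sfb(z):=\sfb_0(|z|^2)$ for $z$ in any Hilbert space, where $0\le\sfb_0\le1$, $\sfb_0=1$ on $[0,\frac12]$ and $\sfb_0=0$ on $[1,\infty)$. The cutoff $\sfc(\mu):=\sfb(\mu/2R_0)$ on $\bH$ equals $1$ on $\cP$.\\
$\bullet$ $\zeta:\R\to\R$ is odd and $2\pi$-periodic, with $\zeta(x)=x$ on $[-1,1]$ and $|\zeta'|\le1$.

In each example we shall choose an interval $I\subset[-1,1]$ with $|I|\ge K^{-8}$, functions $\phi_1,\dots,\phi_K$ of norm at most $K^{4k}$ in $C^k(I;H^k)$, and points $r^s\in\R^K$, indexed by $s\in\{-1,1\}^K$, at mutual distances at least $3\rho$. We then define
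\begin{equation}\label{bump}
R(t,\mu):=\big(\la\mu,\phi_j(t)\ra\big)_{1\le j\le K},\qquad\Gamma_s(t,\mu):=\kappa\,\chi_I(t)\,\sfb\Big(\frac{R(t,\mu)-r^s}{\rho}\Big)\sfc(\mu).
\end{equation}
The $\Gamma_s$ have pairwise disjoint supports. On the support of $\sfc$, the derivatives of $R/\rho$ of order $1,\dots,k$ are bounded by $K^{105k}$. By the chain rule, the $C^k$ norm of $\Gamma_s$ is at most $1$.

\begin{lem}\label{lem-bump}
Suppose that for every large $K$ there are $(H,F_0,G)\in\cD_{k,M-1}$, a point $(t_0,\mu_0)$ and bumps \eqref{bump} such that
\begin{equation}\label{goal}
\ol U_s(t_0,\mu_0)\le\ul U_0(t_0,\mu_0)-\kappa|I|/8\qquad\text{for all }s\in\{-1,1\}^K,
\end{equation}
where the indices $0$ and $s$ refer to the running costs $F_0$ and $F_0-\Gamma_s$. Then the lower bound of Theorem \ref{thm-exp} holds on any class containing these instances.
\end{lem}

\begin{proof}
Take $K:=\lfloor\e^{-1/(201k^2)}\rfloor$, so that $2\e<\kappa|I|/8$. No number is then an $\e$-approximation for both $F_0$ and $F_0-\Gamma_s$. Run on $F_0$ an algorithm making at most $q$ queries. Each query belongs to at most one of the supports. So, for some $s$, the probability that the support of $\Gamma_s$ is queried is at most $q2^{-K}$. Outside this event, the algorithm gives the same output for $F_0$ and for $F_0-\Gamma_s$. Hence $\frac23+\frac23-q2^{-K}\le1$, that is, $q\ge2^K/3$. For small $\e$, this exceeds $\exp(\e^{-1/(300k^2)})$.
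\end{proof}

The case without idiosyncratic noise is the simplest illustration.

\begin{proof}[\bf Proof of Theorem \ref{thm-exp} (iii)]
Take $H=\frac12|p|^2$, $F_0=0$, $G(\mu)=-\frac12\la\mu,\zeta(x^1)^2\ra\sfc(\mu)$ and $(t_0,\mu_0)=(0,\delta_0)$. Since $|\zeta(x)|\le|x|$, every control has a nonnegative cost, so $U_0\ge0$.

Let $I:=[\frac12,1]$, let $\phi_j(t,x)$ be the periodic extension of $\sfb(4K(x^1-tj/K))$, and let $r^s_j:=(1+s_j)/2K$. Consider the control which uses the constant velocity $(j/K)e_1$ with probability $r_j^s$, for $j=1,\dots,K$, and zero otherwise. Its cost for $F_0$ is zero, and $R(t,m_t)=r^s$ on $I$. Thus $U_s\le-\kappa|I|/2$, which gives \eqref{goal}.
\end{proof}

The other two examples use the same terminal cost, which depends only on the first coordinate. Set
\begin{equation}\label{amp}
a_1(t):=(t^+)^{k+1},\qquad S(\mu):=\la\mu,\sin x^1\ra,\qquad G(\mu):=-\lambda S(\mu)^2\,\sfc(\mu).
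\end{equation}
For $\sigma\in[-1,1]$, let $u_\sigma$ be the solution on $[-1,1]\times\T$ of
$$-\pa_tu_\sigma-\nu\pa_{xx}^2u_\sigma+\tfrac12a_1(t)(\pa_xu_\sigma)^2=0,\qquad u_\sigma(1,x)=\lambda\sigma^2-2\lambda\sigma\sin x.$$
We also view $u_\sigma$ as a function of $x^1$ on $\T^d$. Then
\begin{equation}\label{Gmin}
G(\mu)=\min_{\sigma\in[-1,1]}\la\mu,u_\sigma(1)\ra\quad\text{on }\cP,\qquad\text{and we set}\quad U_*:=\min_{\sigma\in[-1,1]}\la\Leb,u_\sigma(0)\ra.
\end{equation}
The next result is proved in Section \ref{sec-sym}. It does not involve $K$.

\begin{prop}\label{prop-sym}
Let $\nu>0$. There are $\lambda>0$, $\sigma_*\in(0,1]$ and $\gamma>0$ such that $u^\pm:=u_{\pm\sigma_*}$ have the following properties.\\
{\rm (i)} For $t\le0$, $\la\Leb,u^\pm(t)\ra=U_*$ and $\la\Leb,\cos x\,\pa_xu^\pm(t)\ra=\mp\gamma e^{\nu t}$.\\
{\rm (ii)} Let $dX_t=v_tdt+\sqrt{2\nu}\,dW_t$ on $\T$, with $X_0$ uniform, and let $S_t:=\E\sin X_t$. Then
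$$\inf_v\Big\{\E\int_0^1\frac{v_t^2}{2a_1(t)}dt-\lambda S_1^2\Big\}=U_*.$$
The infimum is attained by the two feedbacks $-a_1\pa_xu^\pm$, along which $\pm S_t\ge c\,t^{k+2}$ for small $t\ge0$.
\end{prop}

\subsection{Common noise}

The example has three stages. The planner first writes $K$ numbers $r_1,\dots,r_K$ in the distribution of $(X^2,X^3)$. The common noise then draws an index $j$. Finally, $r_j$ slightly favours one of the two optimal controls of Proposition \ref{prop-sym}. The planner is thus rewarded according to $|r_j|$, and the $K$ signs are free.

\begin{proof}[\bf Proof of Theorem \ref{thm-exp} (i)]
{\bf Step 1: the data.} Let $t_0:=-2\tau$ and $I:=[0,K^{-8}]$. Under $\mu_0$, the coordinates $x^1$ and $x^3$ are independent and uniform, and the others are zero. Take $G$ as in \eqref{amp}, and
$$H:=\tfrac12a_1(t)(p^1)^2+\tfrac12a_2(t)(p^2)^2,\qquad a_2:=\tau^k\chi_{[-2\tau,-\tau]},\qquad\bar a:=\int a_2(t)\,dt=\tfrac12\tau^{k+1}.$$
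A control with finite cost acts only on $X^2$ during $[-2\tau,-\tau]$, and on $X^1$ during $[0,1]$. Its Lagrangian is $(v^1)^2/2a_1+(v^2)^2/2a_2$, with $0/0=0$.

For $t\in[t_0,\tau]$ and $1\le j\le K$, define
$$\phi_j(t,x):=\zeta_t(x^2)\psi_j(t,x^3),\qquad\zeta_t:=e^{\nu(\tau-t)\Delta}\zeta,\qquad\psi_j(t,x^3):=c_je^{\nu j^2t}\cos(jx^3),$$
where $c_j>0$ is chosen so that $\int a_2(t)\la\Leb,\psi_j(t)^2\ra dt=\bar a$. Since $j^2|t|\le2$, we have $|\psi_j|\le C$. Moreover $\pa_t\phi_j+\nu\Delta\phi_j=0$ and $|\zeta_t'|\le1$.

Let $\vartheta_j$ be the $2\pi$-periodic extension of $\chi_{[2\pi j/K,(2\pi j+1)/K]}$. The supports of $\vartheta_1,\dots,\vartheta_K$ are at mutual distances larger than $5/K$ in $\T$, and $\la\Leb,\vartheta_j\ra=1/(4\pi K)$. With $\mathcal Z(\mu):=\la\mu,e^{ix^d}\ra$, we set
$$F_0(t,\mu):=\delta\,\chi_I(t)\,S(\mu)\sum_{j=1}^K\vartheta_j\big(K^2\arg\mathcal Z(\mu)\big)R_j(t,\mu)\,\big(1-\sfb(2\mathcal Z(\mu))\big)\sfc(\mu).$$
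The choice of $\delta$ makes the $C^k$ norm of $F_0$ at most $1$. So $(H,F_0,G)\in\cD^\cvx_{k,M-1}$ for some $M$ independent of $K$.

The coordinate $X^d$ is uncontrolled, so $\mathcal Z(m_t)=e^{-\nu(t-t_0)}e^{i\sqrt{2\beta}(B_t-B_{t_0})}$. Along any controlled flow, therefore,
$$F_0(t,m_t)=\delta\,\chi_I(t)\,S(m_t)\sum_j\vartheta_j(\Theta_t)R_j(t,m_t),\qquad\Theta_t:=K^2\sqrt{2\beta}\,(B_t-B_{t_0}).$$

\no{\bf Step 2: writing.} By It\^o's formula, for $t\in[-\tau,\tau]$,
$$R_j(t,m_t)=r_j:=\E\Big[\int_{t_0}^{-\tau}v_t^2\,\zeta_t'(X_t^2)\,\psi_j(t,X^3_t)\,dt\,\Big|\,B\Big],$$
where $v^2$ is the second component of $v$. The vector $r$ is $\cF^B_{-\tau}$-measurable, and $|r_j|\le C$. The process $X^3$ is independent of $B$ and uniform at all times. Hence the processes $\sqrt{a_2(t)/\bar a}\,\psi_j(t,X_t^3)$ are orthonormal in $L^2(dt\otimes\mathbb P(\cdot\,|B))$, and Bessel's inequality gives
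\begin{equation}\label{bessel}
\frac{|r|^2}{2\bar a}\le\E\Big[\int_{t_0}^{-\tau}\frac{(v_t^2)^2}{2a_2(t)}dt\,\Big|\,B\Big].
\end{equation}

Conversely, let $\hat r\in\R^K$ satisfy $|\hat r_j|\le\bar a$ for all $j$. The control
\begin{equation}\label{write}
v_t^2:=\frac{a_2(t)}{\bar a}\sum_j\hat r_j\psi_j(t,X_t^3)
\end{equation}
is bounded by $1$ and has cost $|\hat r|^2/2\bar a$. Outside an event of negligible probability, $|X^2|\le\frac12$ on $[t_0,-\tau]$. On $[-\frac12,\frac12]$, the function $1-\zeta_t'$ is negligible. So the control \eqref{write} produces a deterministic vector $r$ with $|r-\hat r|$ negligible.

\smallskip
\no{\bf Step 3: reading.} For $\theta\in\T$ and $r\in\R^K$, consider the problem started at time $0$ with $X_0^1$ uniform:
\begin{gather*}
\Omega(\theta,r):=\inf_{v^1}\E\Big[\int_0^1\Big(\frac{(v_t^1)^2}{2a_1(t)}+h_tS_t\Big)dt-\lambda S_1^2\Big]-U_*,\\
S_t:=\E[\sin X_t^1\,|\,B],\qquad h_t:=\delta\,\chi_I(t)\sum_jr_j\vartheta_j(\theta+\Theta_t-\Theta_0).
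\end{gather*}
Conditioning on $B$ and using Proposition \ref{prop-sym} (ii), we get $\Omega(\theta,0)=0$. The reflection $x^1\mapsto-x^1$ gives $\Omega(\theta,-r)=\Omega(\theta,r)$. Since $|S_t|\le1$, replacing $h$ by $h'$ changes the cost of every control, and thus the infimum, by at most $\E\int|h_t-h'_t|dt$.

At most one of the supports of the $\vartheta_j$ lies within distance $2/K$ of $\theta$. On $I$, the variance of $\Theta_t-\Theta_0$ is at most $2\beta K^{-4}$, so $\sup_I|\Theta_t-\Theta_0|<2/K$ outside an event of negligible probability. Hence all the indices but one have a negligible effect on $\Omega(\theta,\cdot)$. Uniformly in $\theta$ and in $|r_j|\le C$, we obtain
\begin{equation}\label{sep}
\Omega(\theta,r)=\sum_{j=1}^K\Omega(\theta,r_je_j)+\text{negligible}.
\end{equation}

For $x\in\R$, set $\omega(x):=\la\Leb,\Omega(\cdot,xe_j)\ra$. This does not depend on $j$, by translation in $\theta$. The function $\omega$ is even and $\frac12$-Lipschitz, with $\omega(0)=0$. In $\Omega(\theta,xe_j)$, use the optimal feedback of Proposition \ref{prop-sym} (ii) for which $xS_t\le0$ on $I$. Averaging in $\theta$ gives
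$$\omega(x)\le-\varsigma|x|,\qquad\varsigma:=c\,\delta\,|I|^{k+3}K^{-1}.$$
The even function $x^2/2\bar a+\omega(x)$ thus has a minimum $\omega_*\le-\bar a\varsigma^2/2$, attained at two points $\pm r_*$ with $r_*>0$. As $\omega(x)\ge-|x|/2$, we have
$$2\rho\le\bar a\varsigma^2\le r_*\le\bar a.$$
We define the bumps \eqref{bump} with $r^s:=r_*s$.

\smallskip
\no{\bf Step 4: conclusion.} Given $\cF^B_{-\tau}$, the variable $\Theta_0$ is Gaussian with variance $2\beta K^2$. Modulo $2\pi$, its density with respect to $\Leb$ is therefore $1$ up to a negligible error. By \eqref{sep}, for every control with finite cost,
\begin{equation}\label{avg}
\E\,\Omega(\Theta_0,r)=\E\sum_j\omega(r_j)+\text{negligible}.
\end{equation}
Given $\cF_0^B$, the quantities $r$ and $\Theta_0$ are constant, $X_0^1$ is uniform, and $v^1$ is admissible for the problem defining $\Omega$. So the cost incurred after time $0$ is at least $U_*+\E\,\Omega(\Theta_0,r)$. With \eqref{bessel} and \eqref{avg}, this yields
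$$U_0(t_0,\mu_0)\ge U_*+K\omega_*-\text{negligible}.$$

Now fix $s$, and use \eqref{write} with $\hat r=r^s$. After time $0$, use a nearly optimal control for $\Omega(\Theta_0,r)$. It may be chosen piecewise constant in $\Theta_0$, because the cost is Lipschitz in $\theta$ uniformly over the controls. The resulting cost for $F_0$ is at most $U_*+K\omega_*$, up to a negligible error. On $I$, the difference $R(t,m_t)-r^s$ is negligible, so $\Gamma_s(t,m_t)=\kappa\chi_I(t)$. Therefore
$$U_s(t_0,\mu_0)\le U_0(t_0,\mu_0)-\kappa|I|/2+\text{negligible},$$
and \eqref{goal} follows.
\end{proof}

\subsection{Zero-sum games}

At time $0$, the solution is bounded above by $\la\mu,u^+\ra$ and by $\la\mu,u^-\ra$, hence by all their convex combinations. Going backward in time, we may thus change the weight of the combination several times, and each change loses only a small fraction of the bump. An indefinite term in $H$ records the successive weights in the measure.

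\begin{proof}[\bf Proof of Theorem \ref{thm-exp} (ii)]
{\bf Step 1: the data.} Let $t_j:=-2\tau+j\tau/K$ for $0\le j\le K$, and let $I:=[-\tau,0]$ and $\mu_0:=\Leb$. Take $F_0=0$, $G$ as in \eqref{amp}, and
$$H:=\tfrac12a_1(t)(p^1)^2+\xi(t,x^2)\,p^1p^2,\qquad\xi(t,x^2):=\delta\sum_{j=1}^K\chi_{[t_{j-1},t_j]}(t)\sin(jx^2).$$
These data belong to $\cD_{k,M-1}$ for some $M$ independent of $K$.

\smallskip
\no{\bf Step 2: the value without bump.} The functions $U_\sigma(t,\bx):=\la\mu^N(\bx),u_\sigma(t)\ra$ solve \eqref{Npde} with $F=0$. They are Lipschitz in $\sigma$, uniformly in $N$. Consider
$$w^N:=-\frac1{\sqrt N}\log\Big(\frac12\int_{-1}^1e^{-\sqrt NU_\sigma}d\sigma\Big)=\min_\sigma U_\sigma+O\Big(\frac{\log N}{\sqrt N}\Big).$$
It depends only on the first coordinates of the particles, and $H$ is convex in $p^1$ when $p^2=0$. By Jensen's inequality, the left-hand side of \eqref{Npde} evaluated at $w^N$ is at most $\nu\sqrt N\max_\sigma|\pa_\bx U_\sigma|^2\le C/\sqrt N$. By \eqref{Gmin} and the maximum principle, the solution $V_0^N$ for $F_0$ satisfies $V_0^N\ge\min_\sigma U_\sigma-CN^{-1/2}\log N$. The means $\la\Leb,u_\sigma(t)\ra$ are constant for $t\le0$, and so
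\begin{equation}\label{base}
\ul U_0(t_0,\Leb)\ge U_*.
\end{equation}

\no{\bf Step 3: the bumps.} For $y\in[-1,1]$, set $u^y:=\frac{1+y}2u^++\frac{1-y}2u^-$. For $t\le0$, this function solves the backward heat equation. Define $I_j:=[t_{j-1},t_j]$ for $j<K$, and $I_K:=[t_{K-1},0]$. Given $s\in\{-1,1\}^K$, put $y_j:=s_j/4K$ and
$$b(t,x):=-\xi(t,x^2)\,\pa_{x^1}u^{y_j}(t,x^1)\,e_2\quad\text{for }t\in I_j.$$
This drift is smooth, bounded by $C\delta$, and zero on $I$. Let
$$\phi_j(t,x):=e^{\nu(1+j^2)t}\cos x^1\cos(jx^2),$$
which solves the backward heat equation. Let $\Phi=(\Phi_j)_{j\le K}$ solve $\pa_t\Phi+\nu\Delta\Phi+b\cdot\pa_x\Phi=0$ on $[t_0,0]$, with $\Phi=\phi$ on $I$. By \eqref{duhamel}, $|\pa_x\Phi_j|\le CK$. We define
$$r^s:=\la\Leb,\Phi(t_0)\ra .$$

Let $m$ be the Fokker-Planck flow with drift $b$ and $m_{t_0}=\Leb$. Then
$$r_j^s=\la m_{-\tau},\phi_j(-\tau)\ra=\int_{t_0}^{-\tau}\la m_t,b\cdot\pa_x\phi_j\ra\,dt.$$
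By \eqref{duhamel}, $\|m_t-\Leb\|_{TV}\le C\delta$. Replace $m_t$ by $\Leb$, and use the orthogonality of the functions $\sin(jx^2)$ together with Proposition \ref{prop-sym} (i). We find
$$r_j^s=-A_jy_j+O(K\delta^2),\qquad A_j:=\frac{j\delta\gamma}2\int\chi_{[t_{j-1},t_j]}(t)\,e^{\nu(2+j^2)t}dt\ge c\,\delta K^{-3}.$$
The points $r^s$ are thus at mutual distances at least $c\,\delta K^{-4}\ge3\rho$, and \eqref{bump} defines the bumps $\Gamma_s$.

\smallskip
\no{\bf Step 4: approximate supersolutions.} Fix $s$, and set
$$Q(t,\mu):=\kappa\Big(\int_t^0\chi_I\Big)\,\sfb\Big(\frac{\la\mu,\Phi(t)\ra-r^s}\rho\Big),\qquad q:=\pa_x\delta_mQ.$$
Then $|q|^2\le C\kappa^2K^3\rho^{-2}$, and on $[t_0,0]\times\cP$,
$$\pa_tQ+\la\mu,\nu\Delta_x\delta_mQ+b\cdot q\ra=-\Gamma_s.$$
For $j<K$, we can write $y_j=(1-\alpha_j)y_{j+1}+\alpha_js_j$ with $0\le\alpha_j\le1/2K$. Set $\pi_K:=1$ and $\pi_j:=(1-\alpha_j)\pi_{j+1}$, so that $\frac12\le\pi_j\le1$. Define
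$$w_j(t,\mu):=\la\mu,u^{y_j}(t)\ra-\pi_jQ(t,\mu).$$
On $I_j$ we have $a_1=0$, and therefore
$$H(t,x,\pa_x\delta_mw_j)=\xi\,(\pa_{x^1}u^{y_j}-\pi_jq^1)(-\pi_jq^2)=\pi_j\,b\cdot q+\pi_j^2\,\xi\,q^1q^2.$$
Evaluate the left-hand side of \eqref{Npde} at $w_j(t,\mu^N(\bx))$, for $t\in I_j$. The second derivative of $Q$ in $\mu$ contributes at most $C_K/N$, where $C_K$ does not depend on $N$. The result is at least
\begin{equation}\label{super}
-\pi_j\Gamma_s-E_N\ge-\Gamma_s-E_N,\qquad E_N:=C\kappa^2K^3\rho^{-2}+C_K/N.
\end{equation}

\no{\bf Step 5: conclusion.} Let $V_s^N$ solve \eqref{Npde} with $F=-\Gamma_s\le0$. By \eqref{Gmin} and the maximum principle,
\begin{equation}\label{pm}
V_s^N(t,\bx)\le\la\mu^N(\bx),u^\pm(t)\ra\quad\text{for all }(t,\bx)\text{ and both signs}.
\end{equation}
We prove by backward induction on $j$ that $V_s^N\le w_j+E_N|t|$ on $I_j$. By \eqref{super} and the maximum principle, it is enough to check this at the right endpoint of $I_j$. For $j=K$, it follows from \eqref{pm}, since $Q(0,\cdot)=0$. For $j<K$, we have
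$$w_j(t_j,\mu)=(1-\alpha_j)\,w_{j+1}(t_j,\mu)+\alpha_j\la\mu,u^{s_j}(t_j)\ra,$$
and the claim follows from the induction hypothesis and \eqref{pm}.

Finally, $\la\Leb,u^{y_1}(t_0)\ra=U_*$ and $Q(t_0,\Leb)=\kappa\tau/2$. Letting $N\to\infty$, we obtain
$$\ol U_s(t_0,\Leb)\le U_*-\frac{\kappa\tau}4+C\tau\kappa^2K^3\rho^{-2}\le U_*-\frac{\kappa\tau}8 .$$
Together with \eqref{base}, this is \eqref{goal}.
\end{proof}

\section{A symmetry breaking result}\label{sec-sym}

\begin{proof}[\bf Proof of Proposition \ref{prop-sym}]
Set $\varphi(\sigma):=\la\Leb,u_\sigma(0)\ra$. By the verification theorem,
$$\varphi(\sigma)=\inf_v\Big\{\E\int_0^1\frac{v_t^2}{2a_1(t)}dt+\lambda\sigma^2-2\lambda\sigma S_1\Big\},$$
and the infimum is attained by the feedback $-a_1\pa_xu_\sigma$. Since $-\lambda S_1^2=\min_{|\sigma|\le1}(\lambda\sigma^2-2\lambda\sigma S_1)$, the value of the problem in (ii) is $\min\varphi=U_*$. For any minimizer $\sigma$ of $\varphi$, the feedback $-a_1\pa_xu_\sigma$ is optimal.

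For every control, $S_0=0$ and
\begin{equation}\label{Sdot}
\dot S_t=-\nu S_t+\E[v_t\cos X_t].
\end{equation}
The feedback $a_1(t)\cos x$ has finite Lagrangian cost and gives $S_1>0$, and neither quantity depends on $\lambda$. Hence $U_*<0$ for $\lambda$ large, and we fix such a $\lambda$. The function $\varphi$ is continuous and vanishes at $0$. It is even, because $u_{-\sigma}(t,x)=u_\sigma(t,-x)$. So it attains its minimum at two points $\pm\sigma_*$, with $\sigma_*>0$.

The function $p:=\pa_xu^+$ solves the linear equation $-\pa_tp-\nu\pa_{xx}^2p+a_1p\,\pa_xp=0$, with terminal value $-2\lambda\sigma_*\cos x$. It vanishes at $x=\pm\pi/2$, since $u^+(t,\cdot)$ is symmetric about these points. The strong maximum principle on each half circle gives $p(t,x)\cos x<0$ for $x\ne\pm\pi/2$. Therefore
$$\gamma:=-\la\Leb,\cos x\;p(0)\ra>0.$$
For $t\le0$, the functions $u^\pm$ solve the backward heat equation, and $u^-(t,x)=u^+(t,-x)$. This proves (i).

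Along the feedback $-a_1p$, the last term of \eqref{Sdot} is $a_1(t)\E[-p(t,X_t)\cos X_t]$. The expectation is continuous in $t$ and equals $\gamma$ at $t=0$. Thus $S_t\ge c\,t^{k+2}$ for small $t$. The other feedback is obtained by reflection.
\end{proof}

\appendix
\section{Technical lemma}

We use the setting of Section \ref{sec-mfg}. A \emph{discrete flow} is an element of $\Y$ which is piecewise linear in time on a uniform grid, and whose values are trigonometric polynomials. Its size is the number of its coefficients.

\begin{lem}\label{lem-num}
Let $A>0$ and $\eta\in(0,1)$, and let $w$ be a discrete flow which is $A$-Lipschitz in time. At a cost polynomial in $1/\eta$ and in the size of $w$, one can compute a discrete flow $\tilde\Psi(w)$ such that $\|\tilde\Psi(w)-\Psi(w)\|\le\eta$. This flow is $C$-Lipschitz in time, with $C$ independent of $A$. Its grid refines that of $\Pi$, and its grid and degree depend only on $\eta$ and $t_0$. Its size is at most $C\eta^{-C}$. When $(f,g)=(\delta_mF,\delta_mG)$, the number $\cJ(w)$ in \eqref{cJ} can also be computed with accuracy $\eta$ at polynomial cost.
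\end{lem}

\begin{proof}
We write $C_A$ for constants which may also depend on $A$. The source in the first equation of \eqref{Psi} is Lipschitz in $(t,x)$, and the terminal value is $C^3$. By the Schauder estimates \cite[Chapter IV]{LSU}, the norm of $u^w$ in $C^{1+1/4,\,2+1/2}$ is at most $C_A$.

Compose $H$ with the projection of $p$ onto a ball containing the range of $\pa_xu^w$. This makes $H$ globally Lipschitz in $p$ without changing $u^w$. Use the explicit Euler scheme with centered differences, space step $h$, and time step of order $h^2$ and at most $h^2/(2d\nu)$. For $h\le c$, the scheme is monotone, because the discrete Laplacian dominates the first order term. Its consistency error on $u^w$ is at most $C_Ah^{1/2}$. By the discrete comparison principle, it approximates $u^w$ with error $C_Ah^{1/2}$. Difference quotients with a step of order $h^{1/4}$ then approximate $\pa_xu^w$, and thus $b^w$, with error $C_Ah^{1/4}$.

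For a smooth $\phi$, we have $\la\Psi(w)_{t_1},\phi\ra=\la\mu_0,\Phi(t_0)\ra$, where $\pa_t\Phi+\nu\Delta\Phi+b^w\cdot\pa_x\Phi=0$ and $\Phi(t_1)=\phi$. The $C^{1+1/4,\,2+1/2}$ norm of $\Phi$ is at most $C_A\|\phi\|_{C^3}$. The same scheme, run with the approximate drift, computes $\Phi$ with error $C_Ah^{1/4}\|\phi\|_{C^3}$. We integrate against $\mu_0$ by using the masses of the grid cubes. Any Fourier coefficient of $\Psi(w)_{t_1}$ of order $|\ell|\le\Lambda$ is thus obtained with error $C_A\Lambda^3h^{1/4}$, at a cost polynomial in $1/h$.

Choose a uniform time grid refining that of $\Pi$, with mesh $\eta'$ comparable to $c\eta$. Take $\Lambda$ of order $1/\eta'$, and $h$ equal to a small constant times a high enough power of $\eta'$. Then $\Psi(w)$ is computed at each node with error at most $\eta'$ in $\bH$. Let $\tilde\Psi(w)$ be the linear interpolation of these values. Since $\Psi(w)$ is $C$-Lipschitz in time, $\tilde\Psi(w)$ is $(C+2)$-Lipschitz and lies within $\eta$ of $\Psi(w)$.

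Finally, the terms of \eqref{cJ} are Lipschitz functions of $u^w(t_0)$ and $\Psi(w)$. After replacing these by their approximations, we compute the remaining integrals by Riemann sums with a polynomially small step.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AC} Y.~Achdou and I.~Capuzzo-Dolcetta. Mean field games: numerical methods. \emph{SIAM J. Numer. Anal.}, 48, 2010.
\bibitem{AZ} H.~Amann and E.~Zehnder. Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 7, 1980.
\bibitem{AM} R.~Aumann and M.~Maschler. \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.
\bibitem{BEHZ} E.~Bayraktar, I.~Ekren, X.~He and X.~Zhang. Comparison for semi-continuous viscosity solutions for second order PDEs on the Wasserstein space. \emph{J. Differential Equations}, 455, 2026.
\bibitem{BEVZ} E.~Bayraktar, I.~Ekren, L.~Vy and Z.~Zhang. Primal-dual Kullback-Leibler mirror-prox for dynamic mean field games. arXiv:2611.21837, 2026.
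\bibitem{CDJS} P.~Cardaliaguet, S.~Daudin, J.~Jackson and P.~Souganidis. An algebraic convergence rate for the optimal control of McKean-Vlasov dynamics. \emph{SIAM J. Control Optim.}, 61, 2023.
\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M.~Lasry and P.-L.~Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.
\bibitem{CR} P.~Cardaliaguet and C.~Rainer. On a continuous-time game with incomplete information. \emph{Math. Oper. Res.}, 34, 2009.
\bibitem{CL} R.~Carmona and M.~Lauri\`ere. Convergence analysis of machine learning algorithms for the numerical solution of mean field control and games II: the finite horizon case. \emph{Ann. Appl. Probab.}, 32, 2022.
\bibitem{CCD} J.-F.~Chassagneux, D.~Crisan and F.~Delarue. Numerical method for FBSDEs of McKean-Vlasov type. \emph{Ann. Appl. Probab.}, 29, 2019.
\bibitem{CT} C.-S.~Chow and J.~Tsitsiklis. The complexity of dynamic programming. \emph{J. Complexity}, 5, 1989.
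\bibitem{CP} A.~Cosso and H.~Pham. Zero-sum stochastic differential games of generalized McKean-Vlasov type. \emph{J. Math. Pures Appl.}, 129, 2019.
\bibitem{DDJ} S.~Daudin, F.~Delarue and J.~Jackson. On the optimal rate for the convergence problem in mean field control. \emph{J. Funct. Anal.}, 287, 2024.
\bibitem{DJS} S.~Daudin, J.~Jackson and B.~Seeger. Well-posedness of Hamilton-Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise. arXiv:2312.02324, 2023.
\bibitem{DM} F.~Delarue and M.~Martini. Fourier Galerkin approximation of mean field control problems. Preprint, 2024.
\bibitem{DPT} M.~F.~Djete, D.~Possama\"i and X.~Tan. McKean-Vlasov optimal control: limit theory and equivalence between different formulations. \emph{Math. Oper. Res.}, 47, 2022.
\bibitem{Lacker} D.~Lacker. Limit theory for controlled McKean-Vlasov dynamics. \emph{SIAM J. Control Optim.}, 55, 2017.
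\bibitem{LSU} O.~Ladyzhenskaya, V.~Solonnikov and N.~Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{LL} J.-M.~Lasry and P.-L.~Lions. Mean field games. \emph{Jpn. J. Math.}, 2, 2007.
\bibitem{LP} P.~Lavigne and L.~Pfeiffer. Generalized conditional gradient and learning in potential mean field games. \emph{Appl. Math. Optim.}, 88, 2023.
\bibitem{Munoz} S.~Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062, 2026.
\bibitem{NY} A.~Nemirovsky and D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{Novak} E.~Novak. \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}. Lecture Notes in Mathematics 1349, Springer, 1988.
\bibitem{Talbi} M.~Talbi. A finite-dimensional approximation for partial differential equations on Wasserstein space. arXiv preprint, 2022.
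\bibitem{YGH} B.~Yardim, A.~Goldman and N.~He. When is mean-field reinforcement learning tractable and relevant? \emph{Proceedings of AAMAS}, 2024.
\bibitem{ZTZ} J.~Zhou, N.~Touzi and J.~Zhang. Viscosity solutions for HJB equations on the process space. arXiv:2401.04920, 2024.
\end{thebibliography}}

\end{document}
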